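\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\gap}{\vspace{11pt}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ip}[2]{\langle #1,\, #2 \rangle}

\title{\bf A direct proof of the commutation principle in Euclidean Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gowda and Jeong showed that if $a$ locally minimizes $\Theta+F$ over a set $\Omega$ in a Euclidean Jordan algebra, with $\Theta$ Fr\'echet differentiable and with $F$ and $\Omega$ invariant under automorphisms, then $a$ operator commutes with $\Theta'(a)$. We derive this theorem in a few lines from the axioms. The argument does without the theorem on inner derivations and without any computation with products of multiplication operators. About operator commutativity, it uses only that the commutator is bilinear and that $x$ commutes with $x$ and with $x^2$. The same argument describes all bilinear optimality conditions of this kind in a commutative metrized algebra.
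\end{abstract}

\vspace{1cm}
\noindent{\bf Key Words:} Euclidean Jordan algebra, commutation principle, weakly spectral sets/functions, automorphism, cubic form, metrized algebra.

\gap

\noindent{\bf AMS Subject Classification:} 17C20, 17C30, 90C26.
\newpage

\section{Introduction}

Consider a Euclidean Jordan algebra $\V$ of rank $n$ \cite{faraut-koranyi}, and write $\lambda(x)\in\R^n$ for the decreasingly ordered list of eigenvalues of $x\in\V$. Sets $\lambda^{-1}(Q)$ and functions $f\circ\lambda$, with $Q$ and $f$ permutation invariant, are called {\it spectral}. Sets and functions that are invariant under the automorphisms of $\V$ form a larger class and are called {\it weakly spectral}.

\gap

The following optimality condition is due to Ram\'irez, Seeger, and Sossa \cite{ramirez-seeger-sossa}. It has a precursor for real symmetric matrices in the work of Iusem and Seeger \cite{iusem-seeger}.

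\begin{theorem}\label{rss}
Given a spectral set $\Omega\subseteq\V$, a spectral function $F:\V\to\R$, and a Fr\'echet differentiable function $\Theta:\V\to\R$, every local minimizer $a$ of $\Theta+F$ over $\Omega$ operator commutes with $\Theta'(a)$.
\end{theorem}

The main theorem of Gowda and Jeong \cite{gowda-jeong} reaches the same conclusion from automorphism invariance alone.

\begin{theorem}\label{main}
Given a weakly spectral set $\Omega\subseteq\V$, a weakly spectral function $F:\V\to\R$, and a Fr\'echet differentiable function $\Theta:\V\to\R$, every local minimizer $a$ of
\begin{equation}\label{problem}
\min_{x\in\Omega}\ \Theta(x)+F(x)
\end{equation}
operator commutes with $\Theta'(a)$.
\end{theorem}

Their proof, the simplest we have found in the literature, differentiates $\Theta$ along a curve $t\mapsto e^{tD}a$. With $L_u$ denoting multiplication by $u$, it depends on three algebraic facts:
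\begin{itemize}
\item[$(i)$] $L_uL_v-L_vL_u$ is a derivation (\cite{faraut-koranyi}, Proposition II.4.1, a consequence of the linearized Jordan identity);
\item[$(ii)$] the exponential of a derivation is an automorphism (\cite{faraut-koranyi}, p.~36);
\item[$(iii)$] $\ip{(L_uL_v-L_vL_u)a}{b}=\ip{(L_aL_b-L_bL_a)u}{v}$ for all $a,b,u,v$.
\end{itemize}
The first two are quoted, and the third is obtained by expanding and regrouping. Later treatments reach operator commutativity in the same way; see Jeong and Sossa (\cite{jeong-sossa}, Proposition 2), Jeong (\cite{jeong}, Theorem 3.1), and Gowda and Sossa \cite{gowda-sossa}.

\gap

The purpose of this note is to prove Theorem \ref{main} with none of $(i)$--$(iii)$. We keep the variation $e^{tD}a$ of \cite{gowda-jeong}, but we {\it define} $D$ so that $\ip{Da}{b}$ is the quantity we want to vanish. This removes $(iii)$. The Jordan identity, in its original form, then says that $Dx$ is orthogonal to $x^2$, and $x^2$ is a multiple of the gradient of $\ip{x}{x^2}$. So $e^{tD}$ preserves this cubic form. It preserves the norm for the same reason, and therefore it preserves the product. This one observation takes the place of $(i)$ and $(ii)$. The proof quotes no result on Jordan algebras.

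Since the commutator is never expanded, it can be replaced by other bilinear maps. This gives the following statement, whose terms are explained in Section 4.

\begin{theorem}\label{metrized}
Let $X$ be a commutative metrized algebra with group $\G$ of orthogonal automorphisms, and let $B$ be a bilinear map from $X\times X$ to a finite dimensional real vector space $\W$. The following are equivalent:
\begin{itemize}
\item[$(a)$] $B(x,x)=0$ and $B(x,x^2)=0$ for all $x\in X$.
\item[$(b)$] $B(a,\Theta'(a))=0$ whenever $\Omega\subseteq X$ and $F:X\to\R$ are $\G$-invariant, $\Theta:X\to\R$ is Fr\'echet differentiable, and $a$ is a local minimizer of $\Theta+F$ over $\Omega$.
\end{itemize}
\end{theorem}

Two ingredients of our argument are familiar in other contexts. Encoding a commutative product by its cubic form is standard for metrized algebras; see Tkachev (\cite{tkachev}, Proposition 2.1) and Fox and Tkachev \cite{fox-tkachev}. Skew-symmetric bilinear maps that vanish on all pairs $(x,x^2)$ are studied by Bre\v{s}ar \cite{bresar} for associative algebras, and they also arise in connection with the Tits--Kantor--Koecher construction \cite{kashuba-mathieu}. We have not seen these ideas applied to the commutation principle. The companion result of \cite{gowda-jeong} on normal decomposition systems is a separate convexity statement and is not treated here.

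\gap

Section 2 lists the axioms and two gradients. Theorem \ref{main} is proved in Section 3, and Theorem \ref{metrized} in Section 4.

\section{Preliminaries}

\subsection{Euclidean Jordan algebras}

A {\it Euclidean Jordan algebra} is a finite dimensional real inner product space $\V$ with a commutative bilinear product $x\circ y$ (and a unit element, which we shall not need) such that, for all $x,y,z\in\V$,
\begin{align}
\ip{x\circ y}{z}&=\ip{y}{x\circ z},\label{assoc}\\
L_xL_{x^2}&=L_{x^2}L_x.\label{jordan}
\end{align}
Here $x^2:=x\circ x$ and $L_xy:=x\circ y$. The inner product need not be the trace inner product. Elements $x$ and $y$ {\it operator commute} when $L_xL_y=L_yL_x$. Thus the Jordan identity (\ref{jordan}) states that $x$ operator commutes with $x^2$.

The group $\Aut(\V)$ of {\it automorphisms} consists of the invertible linear maps $A:\V\to\V$ with $A(x\circ y)=Ax\circ Ay$ for all $x,y$. We write $A^\T$ for the adjoint of a linear map $A$, and we identify the derivative of a real valued function with its gradient.

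\subsection{Two gradients}

Put $p(x):=\ip{x}{x}$ and $q(x):=\ip{x}{x^2}$. By commutativity and (\ref{assoc}), the trilinear form $\ip{x\circ y}{z}$ is symmetric in its three arguments. Hence
\begin{equation}\label{gradients}
p'(x)=2x\quad\mbox{and}\quad q'(x)=3x^2.
\end{equation}

\section{Weakly spectral sets and functions}

\begin{definition}[\cite{gowda-jeong}]
A set $\Omega\subseteq\V$ is {\it weakly spectral} when $Ax\in\Omega$ for all $x\in\Omega$ and $A\in\Aut(\V)$. A function $F:\V\to\R$ is {\it weakly spectral} when $F\circ A=F$ for all $A\in\Aut(\V)$.
\end{definition}

\noindent{\bf Remark (1)} Automorphisms do not change eigenvalues, so spectral sets and functions are weakly spectral. Theorem \ref{rss} is therefore a special case of Theorem \ref{main}.

\begin{lemma}\label{flow}
If a linear map $D:\V\to\V$ satisfies $\ip{Dx}{x}=\ip{Dx}{x^2}=0$ for all $x$, then $e^{tD}$ is an orthogonal automorphism for every $t\in\R$.
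\end{lemma}

\begin{proof}
By (\ref{gradients}), $Dx$ is orthogonal to $p'(x)$ and $q'(x)$ at every point $x$. So $p$ and $q$ are constant along each curve $t\mapsto e^{tD}x$. That is, $A:=e^{tD}$ satisfies $p(Ax)=p(x)$ and $q(Ax)=q(x)$ for all $x$. Taking gradients in $x$, we get
$$A^\T Ax=x\quad\mbox{and}\quad A^\T\big((Ax)^2\big)=x^2.$$
Thus $A$ is orthogonal and $(Ax)^2=A(x^2)$. As $2\,x\circ y=(x+y)^2-x^2-y^2$, the map $A$ preserves all products.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Fix $u,v\in\V$. The right side of
\begin{equation}\label{D}
\ip{Dx}{y}=\ip{(L_xL_y-L_yL_x)u}{v}\qquad(x,y\in\V)
\end{equation}
is bilinear in $(x,y)$, so this equation defines a linear map $D:\V\to\V$. Every $x$ operator commutes with $x$ and with $x^2$, so Lemma \ref{flow} gives $e^{tD}\in\Aut(\V)$ for all $t$.

Consequently, the curve $t\mapsto e^{tD}a$ lies in $\Omega$, and $F$ is constant on it. Hence $t\mapsto\Theta(e^{tD}a)$ has a local minimum at $t=0$, where its derivative must vanish. With $b:=\Theta'(a)$, this reads
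$$0=\ip{Da}{b}=\ip{(L_aL_b-L_bL_a)u}{v}.$$
Since $u$ and $v$ were arbitrary, $L_aL_b=L_bL_a$. \hfill$\qed$

\gap

\noindent{\bf Remarks (2)} Only differentiability of $\Theta$ at $a$ was used, and the proof applies equally to local maximizers.

\noindent{\bf (3)} Identity $(iii)$ of the Introduction shows, after the fact, that the map defined by (\ref{D}) is $L_uL_v-L_vL_u$. So our curve is the one used in \cite{gowda-jeong}; what has been removed is the algebra needed to justify and exploit it. In fact, $(i)$ becomes a by-product: differentiate $e^{tD}(x\circ y)=e^{tD}x\circ e^{tD}y$ at $t=0$.

\section{Commutative metrized algebras}

\begin{definition}
By a {\it commutative metrized algebra} we mean a finite dimensional real inner product space $X$ with a commutative bilinear product satisfying (\ref{assoc}). We denote by $\G$ the group of orthogonal maps of $X$ that preserve the product. Invariance of a set or a function under $\G$ is defined as in Section 3, with $\G$ in place of $\Aut(\V)$.
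\end{definition}

The Jordan identity played no part in (\ref{gradients}) or in Lemma \ref{flow}, so both hold in $X$.

\gap

\noindent{\bf Proof of Theorem \ref{metrized}.}
Assume $(a)$, and let $\Omega$, $F$, $\Theta$, and the point $a$ be as in $(b)$. For a linear functional $\ell$ on $\W$, define $D$ by $\ip{Dx}{y}=\ell(B(x,y))$. By Lemma \ref{flow}, $e^{tD}\in\G$ for all $t$. As before, $t\mapsto\Theta(e^{tD}a)$ has a local minimum at $0$, and so
$$\ell\big(B(a,\Theta'(a))\big)=\ip{Da}{\Theta'(a)}=0.$$
This holds for every $\ell$, which proves $(b)$.

Assume $(b)$. The functions $p$ and $q$ are $\G$-invariant. Take $\Omega=X$, let $\Theta$ be $p$ or $q$, and put $F=-\Theta$. Every $x\in X$ is then a minimizer, and (\ref{gradients}) yields $B(x,2x)=0$ and $B(x,3x^2)=0$. \hfill$\qed$

\gap

The choice $B(x,y)=L_xL_y-L_yL_x$ shows that the one use of (\ref{jordan}) in Section 3 cannot be avoided.

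\begin{corollary}
A commutative metrized algebra satisfies the Jordan identity if and only if $a$ and $\Theta'(a)$ operator commute for all $\Omega$, $F$, $\Theta$, and $a$ as in Theorem \ref{metrized}$(b)$.
\end{corollary}

\noindent{\bf Remark (4)} In the algebra of real symmetric or complex Hermitian matrices, one can instead take $B(x,y)=xy-yx$. Condition $(a)$ is then evident, and Theorem \ref{metrized} shows directly that $a$ and $\Theta'(a)$ commute as matrices.

\end{document}
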